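\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A short proof of the fractional heat Liouville theorem]
{A Short Proof of the Optimal Liouville Theorem
for the Fully Fractional Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

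\begin{abstract}
Guo, Ouyang, and Xie recently showed that $(\partial_t-\Delta)^su=u^p$
has no nontrivial nonnegative classical entire solution when $n\ge2$,
$0<s<1$, and $1<p<(n+2s)/(n-2s)$, and that local solutions obey a
universal pointwise bound. We give a short proof of both theorems, which
also covers $n=1$. The only result quoted in the proof is the Liouville
theorem for the stationary integral equation. We decompose the solution
into solutions of damped heat equations in the original variables, so
that the energy inequality becomes an ordinary integration by parts. The
inequality is closed by a pointwise bound for $u^{p+1}$ in terms of a
potential of the dissipation. The argument uses no extension problem, no
H\"older or Schauder theory, no nonlocal convergence theorem, and no
covering or iteration.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the master equation
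\begin{equation}\label{eq:main}
 H^su:=(\partial_t-\Delta)^su=u^p\quad\text{in }\R^n\times\R,
 \qquad 0<s<1,\quad p>1,
\end{equation}
and its nonnegative solutions. Let $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$
for $t>0$, and $G(x,t)=0$ for $t\le0$. The operator in \eqref{eq:main} is
\begin{equation}\label{eq:operator}
 H^su=\frac1{|\Gamma(-s)|}\int_0^\infty(u-S_ru)\frac{\dd r}{r^{1+s}},
 \qquad
 S_ru(x,t)=\int_{\R^n}G(z,r)u(x-z,t-r)\dd z .
\end{equation}

We take the notion of solution from \cite{GOX}. Let
$\Omega\subset\R^n\times\R$ be open. A function
$u\in L^1_{\mathrm{loc}}(\R^n\times\R)$ is a \emph{classical solution in
$\Omega$} if it belongs to the parabolic H\"older space
$C^{2s+\varepsilon,\,s+\varepsilon/2}_{\mathrm{loc}}(\Omega)$ for some
$\varepsilon>0$, satisfies $H^su=u^p$ at each point of $\Omega$, and obeys
the tail condition
\[
 \int_0^\infty\frac{r^{n/2}\,S_r|u|(x,t)}{1+r^{n/2+1+s}}\dd r<\infty
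 \qquad\text{for all }(x,t)\in\R^n\times\R .
\]
It is \emph{entire} if $\Omega$ is the whole space.

For $s=1$, subcritical nonexistence is due to Gidas and Spruck \cite{GS}
in the stationary case and to Quittner \cite{Q} in general. Guo, Wang, and
Yuan \cite{GWY} have since given another proof for $n\ge3$, based on
localized Pohozaev identities, which admits H\'enon weights. For $0<s<1$,
the stationary problem was settled in integral form by Y.~Y.~Li \cite{Li}
and by Chen, Li, and Ou \cite{CLO}. The blow-up results of Ferreira and de
Pablo \cite{FdP} exclude bounded positive solutions of \eqref{eq:main} up
to the Fujita exponent, and Quittner's work \cite{Q2} excludes them in the
subcritical range when $s=\frac12$. Ancient solutions with a Type-I bound
were studied by Sire, Wei, Wu, and Ye \cite{SWWY}.

The full subcritical range was reached by Guo, Ouyang, and Xie \cite{GOX},
who proved the following two theorems for $n\ge2$. Our purpose is to give
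a simpler proof of them. Throughout the paper we assume
\begin{equation}\label{eq:range}
 n\ge1,\qquad 0<s<1,\qquad p>1,\qquad (n-2s)p<n+2s .
\end{equation}
When $n\ge2$, the conditions on $p$ read $1<p<(n+2s)/(n-2s)$.

\begin{theorem}\label{thm:liouville}
Under \eqref{eq:range}, the only nonnegative classical entire solution of
\eqref{eq:main} is $u\equiv0$.
\end{theorem}

For $X=(x,t)$, put $\|X\|=\max\{|x|,|t|^{1/2}\}$ and $r\cdot X=(rx,r^2t)$.
We write $Q_R(P)=\{X:\|X-P\|<R\}$ and $Q_R=Q_R(0)$, and we let
$\operatorname{dist}_{\mathrm p}$ denote distance in the metric $\|X-Y\|$.

\begin{theorem}\label{thm:universal}
Under \eqref{eq:range}, there is a constant $C=C(n,s,p)$ with the
following property. If $\Omega\subsetneq\R^n\times\R$ is open, $u\ge0$ in
$\R^n\times\R$, and $u$ is a classical solution in $\Omega$, then
\begin{equation}\label{eq:universal}
 u(P)\le C\operatorname{dist}_{\mathrm p}(P,\Omega^c)^{-\frac{2s}{p-1}}
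 \qquad\text{for every }P\in\Omega .
\end{equation}
\end{theorem}

We keep the guiding idea of \cite{GOX}, which is to play an upper bound
for the energy dissipation against a lower bound near large values of
$u$. Our lower bound, Lemma~\ref{lem:large}, is the analogue of
\cite[Lemma~3.2]{GOX}, and the blow-up argument behind it goes back to
\cite{PQS,Q}. The simplification comes from three changes.

First, the dissipation is defined in the original variables. In
\cite{GOX} it comes from the degenerate extension problem of
\cite{NS,ST}. This calls for weighted Sobolev spaces, boundary regularity,
and an argument identifying stationary limits with Poisson extensions. We
work instead with the integral equation
\begin{equation}\label{eq:integral}
 u=K*u^p,\qquad K(x,t)=\frac{t^{s-1}}{\Gamma(s)}G(x,t),
\end{equation}
and with the bounded solutions $w_\lambda$ of
$(\partial_t-\Delta+\lambda)w_\lambda=u^p$. Balakrishnan's formula
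\cite{Bal} expresses $u$ as a superposition of the $w_\lambda$. Its use in
energy estimates for fractional time operators is known as the diffusive
representation \cite{Mon}. Large $\lambda$ are handled by integration by
parts. The remainder is controlled by the inequality
$\partial_tG\ge-\frac n{2t}G$, the model case of the Li--Yau estimate
\cite{LY}.

Second, the covering argument, the level-set estimate, and the iteration
over radii in \cite{GOX} are replaced by one pointwise inequality,
\eqref{eq:potential} below. It bounds $u^{p+1}$ by a potential of the
dissipation, with the radius chosen pointwise as in Hedberg's argument
\cite{Hed}. We integrate it once against a fixed exponential weight.

Third, a single estimate supplies all the compactness we need. Fix
$\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{1/2}$,
and set $K_R(X)=\eta(R^{-1}\cdot X)K(X)$.

\begin{proposition}\label{prop:local}
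Let $u\ge0$ be measurable on $\R^n\times\R$. Suppose that $H^su=f\ge0$ in
$Q_{4R}$ in the sense of distributions, and that $u$ and $f$ are bounded
and continuous there. Then, with $C=C(n,s)$,
\begin{equation}\label{eq:local}
 R^{2s-n-2}\int_{Q_{3R}}f+\sup_{Q_R}|u-K_R*f|
 \le CR^{-n-2}\int_{Q_{4R}}u .
\end{equation}
\end{proposition}

To define the distributional equation, write $\check g(X)=g(-X)$ and let
$H_*^s\varphi(X)=(H^s\check\varphi)(-X)$ be the formal adjoint of $H^s$.
Then $H^su=f$ in $\Omega$ means that $uH_*^s\varphi$ is integrable on
$\R^n\times\R$ and $\int uH_*^s\varphi=\int f\varphi$ for all
$\varphi\in C_c^\infty(\Omega)$.

\begin{remark}
The proof of Proposition~\ref{prop:local} bounds the tail of $u$ by its
values at later times, a device we borrow from the proof of
\cite[Proposition~1.3]{GOX}; see also \cite{CGL}. The gain is that the
right side of \eqref{eq:local} becomes small at large scales along a
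blow-up sequence. This gives equicontinuity and the limit equation
\eqref{eq:integral} at once. We therefore need neither the H\"older and
Schauder estimates of \cite{ST,GOX}, nor the convergence theorem of
\cite{CGLO}, nor a representation theorem for entire solutions.
\end{remark}

Section~\ref{sec:prelim} contains the properties of $K$, the stationary
theorem, and the compactness lemma. Section~\ref{sec:bounded} shows that
\eqref{eq:integral} has no nontrivial bounded solution.
Section~\ref{sec:estimate} proves Proposition~\ref{prop:local}, by a
linear argument independent of the compactness lemma, and then the two
theorems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
\begin{itemize}
\item Convolutions, $L^q$ norms, and integrals without a domain are taken
over $\R^n\times\R$. The operators $\nabla$ and $\Delta$ act on $x$. The
letter $C$ denotes constants that depend only on $n,s,p$.
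\item We set
\[
 \alpha=\frac{2s}{p-1},\qquad \mu=2\alpha+2s-n .
\]
Then $\alpha(p+1)=n+\mu$, and the last condition in \eqref{eq:range} says
that $\mu>0$.
\item A \emph{weak solution in $\Omega$} is a measurable function $u\ge0$
on $\R^n\times\R$ that is continuous in $\Omega$ and satisfies $H^su=u^p$
there in the sense of distributions. The set of bounded continuous
nonnegative solutions of \eqref{eq:integral} is denoted by $\B$. Both
notions are preserved by the rescaling
\[
 u_{P,r}(X)=r^\alpha u(P+r\cdot X).
\]
\item The kernel of $H^s$ is $N(x,t)=t^{-1-s}G(x,t)/|\Gamma(-s)|$. Let
$\varphi$ be a test function and let $g\ge0$ vanish on $\supp\varphi$. By
the theorems of Tonelli and Fubini,
\begin{equation}\label{eq:tail}
 \int gH_*^s\varphi=-\int(N*g)\varphi
 \qquad\text{if }\varphi\ge0\text{ or }\int(N*g)|\varphi|<\infty .
\end{equation}
\end{itemize}

The kernel $K$ is smooth away from the origin, and
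$K(r\cdot X)=r^{2s-2-n}K(X)$. Hence $K_R\in L^1$, and $K-K_1$ is a smooth
function that is bounded together with all its derivatives.

\begin{lemma}[Inversion]\label{lem:inversion}
There is a bounded function $\psi$ such that, for every
$\varphi\in C_c^\infty(\R^n\times\R)$, we have
$H^s\varphi\in L^1\cap L^\infty$ and
\begin{equation}\label{eq:inversion}
 K*H^s\varphi=\varphi,\qquad H^s(K_1*\varphi)=\varphi-\psi*\varphi .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is smooth and bounded together with its derivatives, then
$\frac{\mathrm d}{\mathrm dr}S_rg=-S_r(\partial_t-\Delta)g$, so
\[
 \|g-S_rg\|_q\le\min\{2\|g\|_q,\ r\|(\partial_t-\Delta)g\|_q\},
 \qquad q=1,\infty .
\]
It follows that $H^s\varphi\in L^1\cap L^\infty$ and that
$\psi:=H^s(K-K_1)$ is bounded.

Let $(\xi,\sigma)$ be the Fourier variables and $\zeta=|\xi|^2+i\sigma$.
The Fourier transforms of $H^s\varphi$ and $e^{-\varepsilon t}K$ are
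$\zeta^s\widehat\varphi$ and $(\zeta+\varepsilon)^{-s}$. Since
$|\zeta|\le|\zeta+\varepsilon|$, Fourier inversion shows that
$(e^{-\varepsilon t}K)*H^s\varphi\to\varphi$ pointwise as
$\varepsilon\downarrow0$. As $K\in L^1+L^\infty$, dominated convergence
gives the first identity. The second follows from it, because
$K_1*H^s\varphi=H^s(K_1*\varphi)$ and $(K-K_1)*H^s\varphi=\psi*\varphi$ by
Fubini's theorem.
\end{proof}

\begin{lemma}[Weak solutions]\label{lem:weak}
Each $u\in\B$ is a weak solution in $\R^n\times\R$. Each globally
nonnegative classical solution in $\Omega$ is a weak solution in $\Omega$.
\end{lemma}

\begin{proof}
For $u\in\B$, Fubini's theorem and \eqref{eq:inversion} give
$\int uH_*^s\varphi=\int u^p\,(\check K*H_*^s\varphi)=\int u^p\varphi$.

Let $u$ be classical in $\Omega$ and $\varphi\in C_c^\infty(\Omega)$. Put
$u_0=\chi u$, where $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, and
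$\chi=1$ on $\supp\varphi$. The H\"older regularity of $u_0$ and the
evenness of $G$ in $x$ imply that $\|u_0-S_ru_0\|_\infty$ is
$O(\min\{r^\gamma,1\})$ for some $\gamma>s$. Thus $H^su_0$ is bounded and
$\int u_0H_*^s\varphi=\int\varphi H^su_0$. On $\supp\varphi$ the equation
reads $H^su_0=u^p+N*(u-u_0)$, so $N*(u-u_0)$ is bounded there. Adding
\eqref{eq:tail} with $g=u-u_0$, we obtain
$\int uH_*^s\varphi=\int u^p\varphi$.
\end{proof}

The one result we quote is the following case of \cite[Theorem~1.4]{Li};
see also \cite{CLO}. \emph{If $n\ge1$, $0<2s<n$, and
$1<p<(n+2s)/(n-2s)$, then no positive locally bounded function $V$
satisfies}
\begin{equation}\label{eq:riesz}
 V(x)=\int_{\R^n}\frac{V(y)^p}{|x-y|^{n-2s}}\dd y
 \qquad\text{for all }x\in\R^n .
\end{equation}

\begin{lemma}[Stationary solutions]\label{lem:stationary}
If $v\in\B$ does not depend on $t$, then $v\equiv0$.
\end{lemma}

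\begin{proof}
Suppose $v\not\equiv0$. If $n\le2s$, then $\int_0^\infty K(x,t)\dd t=\infty$
for all $x$, which is incompatible with \eqref{eq:integral}. If $n>2s$,
this integral equals $\kappa|x|^{2s-n}$ with $\kappa>0$. Then $v>0$, and
$V=\kappa^{1/(p-1)}v$ solves \eqref{eq:riesz}, a contradiction.
\end{proof}

The next lemma is applied once in each of the remaining sections. The
choice of the points $Z_j$ is a standard form of the doubling argument of
\cite{PQS}.

\begin{lemma}[Compactness]\label{lem:compact}
Let $u_j$ be weak solutions in $Q_2$ with $u_j(0)\to\infty$. Along a
subsequence, there are $Z_j$, $r_j\to0$, and $R_j\to\infty$ such that
$Q_{r_jR_j}(Z_j)\subset Q_1$ and $v_j=(u_j)_{Z_j,r_j}$ converges locally
uniformly to some $v\in\B$ with $v(0)=1$.
\end{lemma}

\begin{proof}
Let $Z_j$ maximize $(1-\|X\|)^\alpha u_j(X)$ over $\overline{Q_1}$, and put
\[
 r_j=u_j(Z_j)^{-1/\alpha},\qquad R_j=\frac{1-\|Z_j\|}{2r_j}.
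\]
Then $2R_j\ge u_j(0)^{1/\alpha}\to\infty$ and $r_j\le1/(2R_j)\to0$. On
$Q_{r_jR_j}(Z_j)$ we have $1-\|X\|>\frac12(1-\|Z_j\|)$. Hence $v_j$ is a
weak solution in $Q_{R_j}$, with $v_j\le2^\alpha$ there and $v_j(0)=1$.

Fix $R$ and let $R_j\ge8R$. Proposition~\ref{prop:local} with radius $2R$
gives $R^{-n-2}\int_{Q_{6R}}v_j^p\le CR^{-2s}$. By H\"older's inequality,
$R^{-n-2}\int_{Q_{4R}}v_j\le CR^{-2s/p}$. The same proposition with radius
$R$ now gives
\begin{equation}\label{eq:approx}
 |v_j-K_R*v_j^p|\le CR^{-2s/p}\qquad\text{in }Q_R .
\end{equation}
In particular, for $X,Y\in Q_R$,
\[
 |v_j(X)-v_j(Y)|\le2^{\alpha p}\|K_R(X-\cdot)-K_R(Y-\cdot)\|_1+CR^{-2s/p}.
\]
Here $R$ is arbitrary and translation is continuous in $L^1$. So on each
compact set the $v_j$ with $j$ large are equicontinuous, and a subsequence
converges locally uniformly. The limit $v$ is continuous, with
$0\le v\le2^\alpha$ and $v(0)=1$, and it satisfies \eqref{eq:approx} for
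every $R$. Since $K\mathbf 1_{Q_{R/2}}\le K_R\le K$, monotone convergence
as $R\to\infty$ yields $v=K*v^p$.
\end{proof}

\section{Proof of the Liouville theorem for bounded integral solutions}
\label{sec:bounded}

In this section $u\in\B$ and $f=u^p$. For $\Lambda>0$ we split the kernel as
\[
 K=e^{-\Lambda t}K+E_\Lambda,\qquad E_\Lambda=(1-e^{-\Lambda t})K .
\]
The first part has $L^1$ norm $\Lambda^{-s}$. For $t>0$,
\[
 \partial_tE_\Lambda=\Lambda e^{-\Lambda t}K
 +(1-e^{-\Lambda t})\Bigl(\frac{|x|^2}{4t^2}-\frac{n+2-2s}{2t}\Bigr)K .
\]
Using $1-e^{-\Lambda t}\le\min\{\Lambda t,1\}$, we find
$\int_{\R^n}|\partial_tE_\Lambda|\dd x\le C\min\{\Lambda t,1\}t^{s-2}$ and
\begin{equation}\label{eq:E}
 \partial_tE_\Lambda\in L^1,\qquad \partial_tE_2\ge-(n+2)K .
\end{equation}
In particular, $\partial_t(E_\Lambda*f)=(\partial_tE_\Lambda)*f$ is bounded.

This gives all the regularity we need. With
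$\delta_hu(x,t)=u(x,t+h)-u(x,t)$, equation \eqref{eq:integral} implies
\[
 \|\delta_hu\|_\infty\le\Lambda^{-s}p\|u\|_\infty^{p-1}\|\delta_hu\|_\infty
 +|h|\,\|\partial_tE_\Lambda\|_1\|f\|_\infty .
\]
Taking $\Lambda$ large, we see that $u$ and $f$ are Lipschitz in $t$,
uniformly in $x$.

For $\lambda>0$, set $w_\lambda=w_\lambda[u]=(e^{-\lambda t}G)*f$. Then
\begin{equation}\label{eq:resolvent}
 (\partial_t-\Delta+\lambda)w_\lambda=f
\end{equation}
in the sense of distributions. The functions $w_\lambda$ and
$\partial_tw_\lambda=(e^{-\lambda t}G)*f_t$ are continuous, and are bounded
by $\|f\|_\infty/\lambda$ and $\|f_t\|_\infty/\lambda$. We define the
\emph{dissipation} and a weight by
\[
 \D=\D[u]=\int_2^\infty|\partial_tw_\lambda|^2\,\frac{\dd\lambda}{\lambda^s},
 \qquad \omega(x,t)=e^{-|x|-|t|}.
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
Every $u\in\B$ satisfies
\begin{equation}\label{eq:energy}
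 \int\omega\D\le C\int\omega u^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda\ge2$ and write $w=w_\lambda$. We claim that
\begin{equation}\label{eq:one-lambda}
 \frac12\int\omega w_t^2\le\int\omega f\,(w_t+2w).
\end{equation}
This is a statement about the linear equation \eqref{eq:resolvent}, so by
mollifying $f$ and $w$ we may assume that $w$ is smooth with bounded
derivatives. Multiply \eqref{eq:resolvent} by $\omega w_t$ and by
$\omega w$, and integrate by parts. Since
$|\omega_t|=|\nabla\omega|=\omega$ almost everywhere,
\begin{align*}
 \int\omega fw_t
 &=\int\Bigl(\omega w_t^2+w_t\nabla w\cdot\nabla\omega
   -\frac{\omega_t}2\bigl(|\nabla w|^2+\lambda w^2\bigr)\Bigr)
 \ge\int\omega\Bigl(\frac12w_t^2-|\nabla w|^2-\frac\lambda2w^2\Bigr),\\
 \int\omega fw
 &=\int\Bigl(\omega\bigl(|\nabla w|^2+\lambda w^2\bigr)
   +w\nabla w\cdot\nabla\omega-\frac{\omega_t}2w^2\Bigr)
 \ge\int\omega\Bigl(\frac12|\nabla w|^2+(\lambda-1)w^2\Bigr).
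\end{align*}
The first line plus twice the second gives \eqref{eq:one-lambda}.

Consider the measure
$\mathrm d\nu=(\lambda-2)^{-s}\dd\lambda/(\Gamma(s)\Gamma(1-s))$ on
$(2,\infty)$. It satisfies
$\int e^{-\lambda t}\dd\nu=e^{-2t}t^{s-1}/\Gamma(s)$ for $t>0$. Together
with \eqref{eq:integral} and \eqref{eq:E}, this gives, almost everywhere,
\[
 \int_2^\infty w_\lambda\dd\nu=u-E_2*f\le u,\qquad
 \int_2^\infty\partial_tw_\lambda\dd\nu=u_t-(\partial_tE_2)*f\le u_t+(n+2)u .
\]
Both integrals converge absolutely and uniformly, as
$\int\lambda^{-1}\dd\nu<\infty$. We integrate \eqref{eq:one-lambda} against
$\nu$ and use $\lambda^{-s}\le(\lambda-2)^{-s}$ and $f\ge0$ to get
\[
 \int\omega\D\le C\int\omega u^p\bigl(u_t+(n+4)u\bigr).
\]
Finally,
$\int\omega u^pu_t=-\frac1{p+1}\int\omega_tu^{p+1}\le\int\omega u^{p+1}$.
\end{proof}

In the opposite direction, a large value of $u$ forces dissipation nearby.

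\begin{lemma}[Dissipation near large values]\label{lem:large}
There is $M=M(n,s,p)>0$ such that, for all $u\in\B$, $P\in\R^n\times\R$,
and $0<\rho\le1$,
\begin{equation}\label{eq:large}
 u(P)\ge M\rho^{-\alpha}\quad\Longrightarrow\quad
 \int_{Q_\rho(P)}\D\ge\rho^{-\mu}.
\end{equation}
Consequently, for all $P$ and all $0<\delta\le1$,
\begin{equation}\label{eq:potential}
 u(P)^{p+1}\le M^{p+1}\Bigl(\delta^{-n-\mu}
 +\int_{Q_\delta}\frac{\D(P+Y)}{\|Y\|^n}\dd Y\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A change of variables shows that
$w_\lambda[u_{P,r}](X)=r^{\alpha+2s-2}w_{\lambda/r^2}[u](P+r\cdot X)$.
For $r\le1$ we have $2/r^2\ge2$, and so
$\D[u_{P,r}](X)\le r^{n+2+\mu}\D[u](P+r\cdot X)$. Therefore
\begin{equation}\label{eq:scaling}
 \int_{Q_R}\D[u_{P,r}]\le r^\mu\int_{Q_{rR}(P)}\D[u]
 \qquad(0<r\le1,\ R>0).
\end{equation}
Thus it suffices to prove \eqref{eq:large} for $P=0$ and $\rho=1$.

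If no $M$ works, there are $u_j\in\B$ with $u_j(0)\to\infty$ and
$\int_{Q_1}\D[u_j]<1$. By Lemma~\ref{lem:weak} we may apply
Lemma~\ref{lem:compact} and obtain $v_j\to v$. By \eqref{eq:scaling},
$\int_{Q_{R_j}}\D[v_j]\le r_j^\mu\to0$. Hence there are
$\lambda_j\in(2,3)$ such that $W_j=w_{\lambda_j}[v_j]$ satisfies
$\int_{Q_{R_j}}|\partial_tW_j|^2\to0$. For any test function $\varphi$,
equation \eqref{eq:resolvent} gives
\[
 \int v_j^p\varphi_t
 =-\int\partial_tW_j\,(-\partial_t-\Delta+\lambda_j)\varphi\longrightarrow0 .
\]
So $v$ does not depend on $t$. Since $v\in\B$ and $v(0)=1$, this
contradicts Lemma~\ref{lem:stationary}.

To prove \eqref{eq:potential}, recall that $\alpha(p+1)=n+\mu$. If
$u(P)\le M\delta^{-\alpha}$, the first term on the right is enough.
Otherwise $u(P)=M\rho^{-\alpha}$ with $\rho<\delta$, and \eqref{eq:large}
gives
\[
 \Bigl(\frac{u(P)}M\Bigr)^{p+1}=\rho^{-n-\mu}
 \le\rho^{-n}\int_{Q_\rho(P)}\D
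 \le\int_{Q_\delta}\frac{\D(P+Y)}{\|Y\|^n}\dd Y .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bounded}
The class $\B$ contains only the zero function.
\end{proposition}

\begin{proof}
Let $u\in\B$ and $A=\int\omega u^{p+1}$, which is finite. Multiply
\eqref{eq:potential} by $\omega(P)$ and integrate in $P$. We have
$\omega(P)\le e^2\omega(P+Y)$ for $Y\in Q_1$, and
$\int_{Q_\delta}\|Y\|^{-n}\dd Y=C\delta^2$. With \eqref{eq:energy}, this
gives
\[
 A\le C\delta^{-n-\mu}+C\delta^2\int\omega\D
 \le C\delta^{-n-\mu}+C\delta^2A .
\]
Choosing $\delta=\delta(n,s,p)$ small, we obtain $A\le C$. Then
$\int_{Q_1}\D\le C$ by \eqref{eq:energy}.

If $u(0)\ge M$, write $u(0)=M\rho^{-\alpha}$ with $\rho\le1$. By
\eqref{eq:large}, $\rho^{-\mu}\le C$. Since $\mu>0$, we conclude in either
case that $u(0)\le C$, where $C$ does not depend on $u\in\B$. Applied to
$u_{P,r}$, this says that $r^\alpha u(P)\le C$ for all $r>0$. Hence
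$u(P)=0$.
\end{proof}

\section{Proof of the local estimates}\label{sec:estimate}

We begin with the linear estimate behind Lemma~\ref{lem:compact}. It uses
only \eqref{eq:tail} and Lemma~\ref{lem:inversion}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Replacing $u$ and $f$ by $u(R\cdot X)$ and $R^{2s}f(R\cdot X)$, we may
assume $R=1$. Put $u_0=u\mathbf 1_{Q_4}$ and $T=N*(u-u_0)\ge0$. By
\eqref{eq:tail},
\begin{equation}\label{eq:localized}
 \int u_0H_*^s\varphi=\int(f+T)\varphi
\end{equation}
for nonnegative $\varphi\in C_c^\infty(Q_4)$. Thus $T$ is locally
integrable in $Q_4$, and \eqref{eq:localized} holds for all
$\varphi\in C_c^\infty(Q_4)$. A fixed $\varphi\ge0$ that equals $1$ on
$Q_3$ gives
\begin{equation}\label{eq:mass}
 \int_{Q_3}(f+T)\le C\|u_0\|_1 .
\end{equation}

We next bound $T$ pointwise in $Q_2$. Let
$F=\{|x|<2\}\times(5,6)\subset Q_3$. We claim that
\begin{equation}\label{eq:comparison}
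 N(X-Z)\le CN(X'-Z)\qquad\text{for }X\in Q_2,\ X'\in F,\ Z\notin Q_4 .
\end{equation}
Write $X-Z=(a,r)$ and $X'-X=(b,h)$, so that $|b|<4$ and $1<h<10$. We may
assume $r>0$, and then
\[
 \frac{N(X-Z)}{N(X'-Z)}=\Bigl(1+\frac hr\Bigr)^{n/2+1+s}e^\theta,
 \qquad \theta=\frac{|a+b|^2}{4(r+h)}-\frac{|a|^2}{4r}.
\]
The Cauchy--Schwarz inequality gives $\theta\le|b|^2/(4h)\le4$, which
settles the case $r\ge1/9$. If $r<1/9$, the time coordinate of $Z$ lies in
$(-5,4)$, so $Z\notin Q_4$ forces $|a|\ge2$. Then $|a+b|\le3|a|$ and
$\theta\le\frac14|a|^2(9-1/r)\le9-1/r$, so the quotient is again bounded.
This proves \eqref{eq:comparison}, and with it $T(X)\le CT(X')$. Averaging
over $X'\in F$ and using \eqref{eq:mass}, we get
$\sup_{Q_2}T\le C\|u_0\|_1$.

Finally, for $\varphi\in C_c^\infty(Q_1)$, use
$\check K_1*\varphi\in C_c^\infty(Q_2)$ as the test function in
\eqref{eq:localized}. By \eqref{eq:inversion},
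$H_*^s(\check K_1*\varphi)=\varphi-\check\psi*\varphi$. Therefore
\[
 u-K_1*f=K_1*T+\psi*u_0\qquad\text{almost everywhere in }Q_1 .
\]
The left side is continuous in $Q_1$. The right side is at most
$C\|u_0\|_1$ in absolute value, because $K_1\in L^1$ is supported in $Q_1$
and $\psi$ is bounded. Together with \eqref{eq:mass}, this is
\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Suppose that there is no such constant. Then there are globally
nonnegative classical solutions $u_j$ in open sets $\Omega_j$, and points
$P_j\in\Omega_j$, such that $d_j^\alpha u_j(P_j)\to\infty$, where
$d_j=\operatorname{dist}_{\mathrm p}(P_j,\Omega_j^c)$. By
Lemma~\ref{lem:weak}, the functions $(u_j)_{P_j,d_j/2}$ are weak solutions
in $Q_2$, and their values at the origin tend to infinity.
Lemma~\ref{lem:compact} produces $v\in\B$ with $v(0)=1$, contrary to
Proposition~\ref{prop:bounded}.
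\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
An entire solution is a solution in $\Omega=Q_R(P)$ for every $P$ and $R$.
So \eqref{eq:universal} gives $0\le u(P)\le CR^{-\alpha}$ for all $R>0$,
and $u$ vanishes identically.
\end{proof}

\begin{remark}
Classical regularity was used only in Lemma~\ref{lem:weak}. Both theorems
therefore hold for weak solutions as defined in Section~\ref{sec:prelim}.
\end{remark}

\end{document}
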